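\documentclass[prx,aps,twocolumn,reprint,floatfix]{revtex4-1}
\usepackage{mathtools}
\usepackage{amsfonts}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}

\begin{document}

\title{A spin-orbit-coupled dipolar {Fermi} gas without dipolar relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dipolar relaxation limits the lifetime of spin-orbit-coupled dysprosium to 400~ms for fermions and to less than 10~ms for bosons. We show theoretically how to remove this loss in a three-dimensional gas. Two Raman beams of equal frequency couple the spin at zero magnetic field, and a third beam isolates a pair of dark states. The many-body Hamiltonian is static, so dipolar spin flips release no energy, whatever the interaction strength or quantum statistics. We also prove a nonperturbative bound on the heating caused by a residual frequency difference. The remaining optical cost is photon scattering, which we show does not grow with the gap that isolates the pseudospin. Published atomic data give a scattering rate of about 0.16~s$^{-1}$ for $^{161}$Dy, at a Raman coupling for which the measured loss rate is 15~s$^{-1}$. With all 22 spin states coupled, the corresponding rates are 0.01~s$^{-1}$ and 250~s$^{-1}$. Provided that three-body recombination is slow, which remains to be measured, lifetimes of 5--17~s follow for fermions and bosons alike.
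\end{abstract}

\maketitle

Topological superfluids and fractional Hall liquids are equilibrium states of interacting particles. To make them from ultracold atoms with spin-orbit coupling (SOC)~\cite{Galitski2013}, one must hold the gas for many collision times. The usual source of SOC is a two-photon Raman transition, which ties a spin flip to a recoil~\cite{Lin2011}. In fermionic alkali metals~\cite{Wang2012,Cheuk2012}, the accompanying spontaneous emission soon destroys degeneracy. Clock transitions avoid this problem for atoms confined in a lattice~\cite{Kolkowitz2017}.

Open-shell lanthanides allow strong Raman coupling with little spontaneous emission and no lattice~\cite{Cui2013}. Burdick, Tang, and Lev used this property to hold a spin-orbit-coupled Fermi gas of $^{161}$Dy for up to 400~ms~\cite{Burdick2016}. We know of no longer lifetime for a Raman-dressed Fermi gas in the continuum. They attributed the limit to spin flips driven by the magnetic dipole-dipole interaction (DDI)~\cite{Hensler2003}. Fermi statistics slow this relaxation when only the two lowest Zeeman states are occupied~\cite{Burdick2015}. Without that protection, the dressed gas survived for less than 10~ms.

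Other means of suppression have been demonstrated in gases without SOC. Confinement to thin layers gains an order of magnitude~\cite{Barral2024}. Cylindrical tubes at low field gain about three~\cite{Pasquiou2011a}. In three dimensions, an interference effect near 2.5~G gains nearly two orders of magnitude for $^{162}$Dy, leaving a loss coefficient of $9(2)\times10^{-13}$~cm$^3$/s in the first excited Zeeman state~\cite{Lecomte2025}. This is close to the coefficient found in Ref.~\cite{Burdick2016}.

Here we remove the source of the released energy, which is the frequency difference between the Raman beams. Several ingredients are known. Monochromatic light can form static spin-dependent potentials~\cite{Deutsch1998,Dudarev2004}, and dipolar spin flips have been studied near zero field~\cite{Pasquiou2011b,Matsui2025}. Light shifts can isolate a pseudospin~\cite{Song2016}, and the dark-state shift that we use is that of Lecomte \textit{et al.}~\cite{Lecomte2025}. The closest proposal is that of Deng \textit{et al.}~\cite{Deng2012}, who coupled two states of Cr with nearly degenerate beams after cancelling their Zeeman splitting with a light shift. They studied mean-field ground states and did not consider the lifetime. One of their states is bright, and we show below that for Dy this trades relaxation for a comparable rate of photon scattering.

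Our contribution is a configuration that avoids both losses. It reproduces the band structure of Ref.~\cite{Burdick2016} with the same isotope, spin states, and Raman wavelength. We bound its deviation from the two-state model, its optical excitation, and its sensitivity to a frequency offset. The bounds are proved for the stated Hamiltonians. The lifetimes are estimates based on published atomic data, and we report no measurement.

\textit{Monochromatic field configuration.}
The lowest hyperfine level of $^{161}$Dy has $J=8$ and $F=J+I=21/2$. We label its sublevels by the eigenvalues $n=0,\dots,2F$ of $\hat n=\hat F_z+F$, and set $\ket{\downarrow}=\ket{n=0}$ and $\ket{\uparrow}=\ket{n=1}$. The bosonic isotopes have $F=J$. Two ratios will recur:
\begin{equation}
c_1=\frac{J}{F},\qquad c_2=\frac{J(2J-1)}{F(2F-1)}.
\end{equation}
They equal $16/21$ and $4/7$ for $^{161}$Dy, and unity for bosons.

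Both Raman beams come from one laser tuned to the blue of the 741-nm $J\to J+1$ line. One travels along $\hat z$ with $\sigma^-$ polarization, and the other along $\hat x$ with $\pi$ polarization. The transferred wave vector is $\mathbf q=(2\pi/\lambda)(\hat x-\hat z)$, of magnitude $q=2k_R$. The recoil energy is $E_R=\hbar^2k_R^2/2m=h\times1.13$~kHz, as in Ref.~\cite{Burdick2016}. The circular polarization is essential. The $\sigma^+$ component present in that experiment would be resonant at zero field.

Let $U_\sigma$ and $U_\pi$ be the light shifts of the two beams for unit Clebsch-Gordan coefficient, and let $\Delta$ be their frequency difference. Their combined light shift $\hat W(\phi)$ depends on position and time only through $\phi=\mathbf q\cdot\mathbf r-\Delta t$. It is tridiagonal, with elements (Appendix~\ref{shifts})
\begin{align}
W_{nn}&=W_0+\frac{15U_\pi-17U_\sigma}{153}\,c_1n\nonumber\\
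&\quad+\frac{U_\sigma-2U_\pi}{306}\,c_2n(n-1),\label{Wdiag}\\
W_{n+1,n}&=\frac{\hbar\Omega_R}{2}\,t_n\,e^{i\phi}.\label{Woff}
\end{align}
Here $W_0=U_\sigma+U_\pi/9$, $\hbar\Omega_R=\frac29c_1\sqrt{FU_\sigma U_\pi}$, and
\begin{equation}
t_n=\sqrt{\frac{(n+1)(2F-n)}{2F}}\left(1-\frac{c_2n}{17c_1}\right).
\end{equation}
No term oscillating at $\Delta$ has been discarded, so these expressions hold at $\Delta=0$. Unless stated otherwise, we choose $U_\pi/U_\sigma=17/15$. The states $\ket{\downarrow}$ and $\ket{\uparrow}$ then have the same shift $W_0$ at any laser power. For $^{161}$Dy, $W_0=1.93\,\hbar\Omega_R$, $t_0=1$, and $t_1=1.32$.

At zero field there is no quadratic Zeeman shift to isolate the pseudospin. We therefore add a $\sigma^-$ beam along $\hat z$, tuned to the blue of the 530-nm $J\to J-1$ line~\cite{Lecomte2025}. With strength $U_s$, it produces the shift
\begin{equation}
\hat V_s=\frac{G}{2}\,\hat n(\hat n-1),\qquad G=\frac{c_2U_s}{136}.
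\label{Vs}
\end{equation}
Both pseudospin states are dark, and every other state is raised by at least the gap $G$.

The laboratory-frame Hamiltonian of $N$ atoms is
\begin{equation}
\begin{aligned}
\hat H(t)=\sum_{i=1}^N\Big[&\frac{\hat{\mathbf p}_i^2}{2m}+V(\mathbf r_i)+\hbar\delta\,\hat n_i+\hat V_{s,i}\\
&+\hat W_i(\mathbf q\cdot\mathbf r_i-\Delta t)\Big]+\hat H_{\rm int},
\end{aligned}
\label{H}
\end{equation}
where $V$ is the trap and $\hbar\delta=g_F\mu_BB_z$. The interaction $\hat H_{\rm int}$ may be any function of the spins and relative positions. It includes the complete DDI and the anisotropic short-range forces.

\textit{Absence of inelastic dipolar decay.}
Equation~(\ref{H}) describes a spin helix of period $a=2\pi/q=524$~nm that slides through the gas at velocity $v=\Delta/q$. The energy $E=\langle\hat H(t)\rangle$ obeys
\begin{equation}
\frac{dE}{dt}=\Big\langle\frac{\partial\hat H}{\partial t}\Big\rangle=Nvf,
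\label{work}
\end{equation}
where $f=-q\langle\partial_\phi\hat W\rangle$ is the mean optical force on an atom. Relations of this kind are familiar for moving potentials~\cite{Wu2014}. Dipolar relaxation of a dressed gas is thus friction against the helix. In Ref.~\cite{Burdick2016}, $\Delta/2\pi=44$~MHz and $v=23$~m/s, and each dipolar spin flip drew an energy $\hbar\Delta$ from the lasers.

At $\Delta=0$ the Hamiltonian is static. Every thermal state is then stationary, including the ground state. A binary collision conserves the sum of the two dressed energies. Measured from the bottom of the band, neither atom can leave with more energy than the pair brought in, so the only two-body loss is ordinary evaporation. These statements require neither the Born approximation nor Fermi statistics. They also survive any static imperfection of the trap, the polarizations, or the magnetic field.

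A small offset $\Delta$, such as a slow drift of the optical phase, is harmless as well. Suppose that the trap separates into a harmonic potential of frequency $\omega$ along $\mathbf q$ and a transverse part, and that the gas starts in a thermal state of $\hat H(0)$. (Deeply bound molecules are omitted from $\hat H_{\rm int}$, as usual in the thermodynamics of atomic gases.) We prove below that, for all $t\ge0$,
\begin{equation}
\frac{E(t)-E(0)}{N}\le\frac m2\,u\,(u+\omega a),\quad u=|v|(2+\omega t).
\label{heat}
\end{equation}
The right side is independent of density, temperature, Raman coupling, and interaction. As $\omega\to0$ it becomes $(\hbar\Delta)^2/4E_R$ at every $t$. The reference gas of Ref.~\cite{Burdick2016} has $N=10^4$, $\omega/2\pi=150$~Hz, and Fermi energy $E_F=h\times5.9$~kHz. A uniform phase drift of $2\pi$ over 10~s adds less than $0.02E_F$ per atom to this gas.

\textit{Spin-orbit coupling of the dark states.}
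We now set $\Delta=0$. The transformation $\exp(i\mathbf q\cdot\mathbf r\,\hat n)$ removes the phase $\phi$. Apart from the trap and the constant $W_0$, an atom with quasimomentum $p$ along $\mathbf q$ then has the Hamiltonian
\begin{equation}
\hat h(p)=\frac{(p+2\hbar k_R\hat n)^2}{2m}+\hbar\delta\hat n+\hat V_s+\hat W(0)-W_0.
\label{h}
\end{equation}
Its block in the basis $\ket{\downarrow},\ket{\uparrow}$ is
\begin{equation}
\hat h_2(p)=\begin{pmatrix}
p^2/2m&\hbar\Omega_R/2\\
\hbar\Omega_R/2&(p+2\hbar k_R)^2/2m+\hbar\delta
\end{pmatrix}.
\label{h2}
\end{equation}
Up to sign conventions, this is the equal Rashba-Dresselhaus Hamiltonian of Ref.~\cite{Burdick2016}. The detuning remains freely adjustable through $B_z$.

The influence of the other sublevels can be bounded without an expansion. Choose a cutoff $E_*\ge0$ and define
\begin{equation}
w=\tfrac12t_1\hbar\Omega_R,\qquad g=G-W_0-2\hbar|\delta|-E_*.
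\end{equation}
Assume $g>0$, and let $\psi$ be a normalized eigenvector of $\hat h(p)$ with eigenvalue at most $E_*$. Its pseudospin part is an eigenvector of $\hat h_2-\Sigma\ket{\uparrow}\bra{\uparrow}$ with the same eigenvalue, where the number $\Sigma$ depends on $p$ and on that eigenvalue. We show below that
\begin{equation}
0\le\Sigma\le\frac{w^2}{g},\quad P_{n\ge2}\le\frac{w^2}{g^2}P_\uparrow,\quad
\langle\hat V_s\rangle\le\frac{Gw^2}{g^2}P_\uparrow,
\label{dark}
\end{equation}
with $P$ denoting populations in $\psi$.

We take $G=100E_R$ and $E_*=10E_R$. This cutoff covers all but the far thermal tail of the reference gas. For $\hbar\Omega_R=5.9E_R$ and $\delta\approx0$, as in Ref.~\cite{Burdick2016}, one has $g=78.6E_R$. Less than 0.25\% of the population then lies outside the pseudospin. The shift $\Sigma$ is below $0.2E_R$, which is the uncertainty of the detuning in that experiment.

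The gas can be loaded by starting in $\ket{\downarrow}$ with $\hbar\delta\gg E_F$, turning on the light, and slowly lowering $B_z$. No sweep to high field is needed. The sweep to 34~G in Ref.~\cite{Burdick2016} raised $T/T_F$ from 0.13 to 0.44.

\textit{Elastic dipolar collisions.}
The spin-flip terms of the DDI are still present. In the frame of Eq.~(\ref{h}), each operator $\hat F_\pm$ acquires a static phase $e^{\mp i\mathbf q\cdot\mathbf r}$. Single and double flips therefore become elastic umklapp collisions, which change the total quasimomentum by $\hbar q$ and $2\hbar q$. Within the pseudospin, $\hat F_z\approx-F$ and $\hat F_-=\sqrt{2F}\ket{\downarrow}\bra{\uparrow}$. Their amplitudes are thus of order $F^{-1/2}$ and $F^{-1}$ relative to the direct term.

These terms are absent from the elastic interaction at high field, so the two many-body models differ in three dimensions~\cite{Deng2012}. They carry the angular factors $Y_{2,\pm1}$ and $Y_{2,\pm2}$. Hence they vanish on projection onto the transverse ground state of a circular tube along $\hat z$, where the usual quasimomentum-conserving model is recovered.

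\textit{Photon-limited lifetime.}
Consider light of total strength $U$, blue detuned by $D$ from a line of width $\Gamma$, that produces the shift $\hat V_L$. Let $b$ be the branching ratio of the excited level to the electronic ground state. The atom scatters on this line and also through the background polarizability volume $\alpha$ of all other lines. For a scalar background, the rate satisfies (Appendix~\ref{scatter})
\begin{equation}
\hbar\gamma\le\frac{\Gamma}{D}\langle\hat V_L\rangle+\frac{\xi^2D}{b\Gamma}\,U,\qquad
\xi=\frac43\Big(\frac{2\pi}{\lambda}\Big)^3\alpha.
\label{gamma}
\end{equation}
The second term prevents one from lowering $\gamma$ indefinitely by detuning further. The minimum of the right side over $D$ is $2\xi(U\langle\hat V_L\rangle/b)^{1/2}$.

For the Raman light, $b=1$ and $\hat W\le U_\sigma+U_\pi<3.9\,\hbar\Omega_R$. At $D=\Gamma/\xi_R$, any state of the gas therefore has
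\begin{equation}
\gamma_R<7.8\,\xi_R\Omega_R.
\label{gR}
\end{equation}
For the isolation beam we use Eqs.~(\ref{Vs}) and (\ref{dark}), averaged over a weakly interacting gas. At the optimal detuning,
\begin{equation}
\gamma_s\le\xi_s\Omega_R\,t_1\,\frac{G}{g}\sqrt{\frac{136P_\uparrow}{b\,c_2}}.
\label{gs}
\end{equation}
The gap enters only through $G/g$, which falls toward unity as $G$ grows. Better isolation thus costs no additional scattering: $U_s$ rises as $G$, but the bound on $\langle\hat V_s\rangle$ falls as $1/G$.

With the inputs of Appendix~\ref{scatter}, $P_\uparrow=1/2$, and $\hbar\Omega_R=5.9E_R$, these bounds give $\gamma_s\approx0.15$~s$^{-1}$ and $\gamma_R\approx0.01$~s$^{-1}$. The isolation beam is detuned by 1.9~GHz and requires 0.5~W in a 100-$\mu$m waist. The Raman beams are detuned by 59~GHz and require about 1~kW/cm$^2$ each.

Stability does not depend on the isolation beam. With $G=0$ and $U_\sigma=2U_\pi$, Eq.~(\ref{Wdiag}) is linear in $n$ and its slope can be cancelled by $\delta$. All $2F+1$ states are then resonantly coupled, as in the proposal of Ref.~\cite{Cui2013}. Equation~(\ref{gR}) still holds and is now the entire scattering rate.

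\begin{table}[t]
\caption{Initial two-body loss rates from Ref.~\cite{Burdick2016} and calculated scattering rates $\gamma=\gamma_R+\gamma_s$. The measured fermionic rates refer to a density of $1.2\times10^{13}$~cm$^{-3}$. The bosonic entry is the inverse of the reported lifetime, for which $\Omega_R$ was not given. Two-state entries use $G=100E_R$ and $P_\uparrow=1/2$.}
\label{rates}
\begin{ruledtabular}
\begin{tabular}{lccc}
Gas&$\hbar\Omega_R/E_R$&Measured (s$^{-1}$)&$\gamma$ (s$^{-1}$)\\
\hline
$^{161}$Dy, 2 states&5.9&15&0.16\\
$^{161}$Dy, 2 states&2&&0.05\\
$^{161}$Dy, 22 states&5.9&250&0.01\\
Bosons, 2 states&5.9&&0.12\\
Bosons, 17 states&5.9&$>100$&0.01\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Comparison of loss rates to earlier work.}
Table~\ref{rates} counts every scattered photon as a lost atom. At equal Raman coupling, the rate for the pseudospin-1/2 Fermi gas is about 90 times lower than the measured one. For the large-spin gas the factor exceeds $10^4$. Adding the vacuum loss rate of Ref.~\cite{Burdick2016}, $(20~{\rm s})^{-1}$, gives lifetimes of about 5, 10, and 17~s for the three fermionic entries. Unlike the two-body rates of Refs.~\cite{Burdick2016,Barral2024,Lecomte2025}, these rates do not increase with density.

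An atom that stays trapped after scattering a 530-nm photon gains about $1.5E_F$. The first entry thus corresponds to heating of roughly $0.25E_F$ per atom per second, so degeneracy is also lost on a scale of seconds.

The use of two dark states is necessary for this gain. Suppose that the scheme of Ref.~\cite{Deng2012} is applied to $^{161}$Dy on the same 530-nm line. Red-detuned $\pi$ light of strength $U$ gives the shift $-Uc_2n(2F-n)/136$. Once a magnetic field makes $n=0$ and $1$ degenerate, the gap is $G=U/119$, and $\ket{\uparrow}$ has a light shift of magnitude $10G$. For $P_\uparrow=1/2$, the two terms of Eq.~(\ref{gamma}) sum to at least $49\,\xi_sG/\sqrt b$. This grows with the gap and amounts to 7~s$^{-1}$ at $G=100E_R$, which is 45 times the value of Eq.~(\ref{gs}).

\textit{Stray fields and other loss channels.}
The main technical price is magnetic shielding. A static transverse field $B_\perp$ causes no heating, but it couples the pseudospin states without recoil, at the Rabi frequency $\sqrt{2F}g_F\mu_BB_\perp/\hbar$. Residual fields below 1~nT have been reached in a shield built for magnetic atoms~\cite{Matsui2025}. At 1~nT and $g_F=0.946$, the unwanted coupling is $2\pi\times61$~Hz, or $0.05E_R/\hbar$.

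The isolation beam has two dark states for any pure polarization, because it couples $2F+1$ ground states to only $2F-1$ excited states. A polarization error deforms these states without making them bright. A $\sigma^+$ intensity fraction $\eta$ mixes $\ket{n=2}$ into $\ket{\downarrow}$ with amplitude $\sqrt{F(2F-1)\eta}$. Keeping this below 5\% requires $\eta\le10^{-5}$.

Our lifetimes omit fast technical noise, light-assisted collisions, and three-body recombination. The last is the main uncertainty. It depends on the Feshbach spectrum near zero field, which we cannot predict. The Pauli principle suppresses it in a two-component Fermi gas, but not for bosons or for the large-spin gas. Spin-dependent loss has in fact been seen in a Eu condensate at nanotesla fields~\cite{Matsui2025}. This rate will have to be measured.

\textit{Description of the heating-bound calculation.}
To prove Eq.~(\ref{heat}), we combine Bloch's boost argument~\cite{Bohm1949} with the passivity of thermal states~\cite{Pusz1978}. A thermal state minimizes the free energy, and unitary operations preserve entropy. No unitary operation applied to the initial state can therefore lower the mean of $\hat H(0)$ below $E(0)$.

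Let $X(t)$ and $\bar p(t)$ be the mean position and mechanical momentum per atom along $\mathbf q$. Choose $d\in vt+a\mathbb Z$ such that $|X-d|\le a/2$. Take the state at time $t$, translate every atom by $-d$, and shift every momentum by $-\bar p$. The result is unitarily related to the initial state.

We evaluate $\hat H(0)$ in this new state. Its Raman term equals that of $\hat H(t)$ in the original state, because $qd=\Delta t$ modulo $2\pi$. The interaction, spin, and transverse terms are unchanged. The kinetic energy per atom drops by $\bar p^2/2m$, and the trap energy per atom changes by $m\omega^2[(X-d)^2-X^2]/2$. Passivity gives
\begin{equation}
\mathcal E\equiv\frac{E(t)-E(0)}{N}+\frac{m\omega^2a^2}{8}\ge\frac{\bar p^2}{2m}+\frac{m\omega^2X^2}{2}.
\label{passive}
\end{equation}
Define $y=\mathcal E-v\bar p+mv^2/2$. Then
\begin{equation}
y\ge\frac{(\bar p-mv)^2}{2m}+\frac{m\omega^2X^2}{2}.
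\label{y}
\end{equation}

Internal forces cancel, so $d\bar p/dt=f-m\omega^2X$. Together with Eqs.~(\ref{work}) and (\ref{y}), this yields
\begin{equation}
\frac{dy}{dt}=vm\omega^2X\le|v|\omega\sqrt{2my}.
\end{equation}
The initial state is stationary and trapped, so $\bar p(0)=0$ and $y(0)=m(v^2+\omega^2a^2/4)/2$. Integration gives
\begin{equation}
\sqrt{2y/m}\le\omega a/2+|v|(1+\omega t).
\end{equation}
A second use of Eq.~(\ref{y}) gives
\begin{equation}
\mathcal E=y+v(\bar p-mv)+\frac{mv^2}{2}\le\Big(\sqrt y+|v|\sqrt{\frac m2}\Big)^2.
\end{equation}
Hence $\mathcal E\le m(u+\omega a/2)^2/2$. Subtracting $m\omega^2a^2/8$ proves Eq.~(\ref{heat}).

\textit{Description of the dark-state calculation.}
To prove Eq.~(\ref{dark}), let $\hat Q$ project onto $n\ge2$, and let $\hat h\psi=\epsilon\psi$ with $\epsilon\le E_*$. The kinetic energy and $\hat W$ are nonnegative operators. On the range of $\hat Q$ we also have $1\le\hat V_s/G$ and $\hat n\le\hat n(\hat n-1)=2\hat V_s/G$. On this range, therefore,
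\begin{equation}
\begin{aligned}
\hat K\equiv\hat Q(\hat h-\epsilon)\hat Q&\ge\hat V_s-\hbar|\delta|\hat n-W_0-E_*\\
&\ge\frac gG\hat V_s\ge g.
\end{aligned}
\label{K}
\end{equation}
The only matrix element of $\hat h$ connecting the pseudospin to this range is $\bra{2}\hat h\ket{\uparrow}=w$. Projecting the eigenvalue equation with $\hat Q$ thus gives
\begin{equation}
\hat Q\psi=-w\,\psi_\uparrow\,\hat K^{-1}\ket{2}.
\end{equation}
Substitution into the two remaining components produces the term $-\Sigma\ket{\uparrow}\bra{\uparrow}$, with $\Sigma=w^2\bra{2}\hat K^{-1}\ket{2}$. Since $0<\hat K^{-1}\le1/g$, the first two bounds in Eq.~(\ref{dark}) follow. The third follows from Eq.~(\ref{K}), because $\hat V_s$ vanishes on the pseudospin:
\begin{equation}
\langle\hat V_s\rangle\le\frac Gg\bra{\psi}\hat K\ket{\psi}=\frac Gg\,\Sigma P_\uparrow\le\frac{Gw^2}{g^2}P_\uparrow.
\end{equation}

\textit{Conclusion.}
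Dipolar relaxation is not an unavoidable consequence of Raman dressing a magnetic atom. It disappears when the Raman beams have the same frequency, and dark states then provide a pseudospin at a scattering cost that does not grow with their isolation. For $^{161}$Dy, the calculated lifetime exceeds the 400~ms of Ref.~\cite{Burdick2016} by more than an order of magnitude, subject to the three-body rate. The protection does not rely on Fermi statistics, so it also reopens the way to spin-orbit-coupled dipolar condensates and wide synthetic Hall ribbons. Nor does it rely on there being only two Raman beams. Any static pattern of the same light is equally free of relaxation.

\appendix

\section{Light-shift matrix elements}
\label{shifts}

Far to the blue of a $J\to J'$ line, the light shift is $\hat A^\dagger\hat A$~\cite{Deutsch1998}, where
\begin{equation}
\hat A=\sum_{M,\nu}u_\nu\langle J,M;1,\nu|J',M+\nu\rangle\,\ket{J',M+\nu}\bra{J,M}.
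\end{equation}
The amplitude $u_\nu$ carries the phase of the spherical field component $\nu$. For intensity $I_\nu$ and laser frequency $\omega_L$, its magnitude is given by~\cite{Grimm2000}
\begin{equation}
|u_\nu|^2=U_\nu=\frac{3\pi c^2}{2\omega_L^3}\frac{b\Gamma}{D}I_\nu.
\label{U}
\end{equation}
The operator $\hat A$ projects the product of the atomic state and the vector $u$ onto total angular momentum $J'$. Therefore $0\le\hat A^\dagger\hat A\le\sum_\nu U_\nu$.

With $j=J+M$ and $J=8$, the squared Clebsch-Gordan coefficients are
\begin{equation}
\begin{array}{lll}
J'=9,&\sigma^-:&(17-j)(18-j)/306,\\
J'=9,&\pi:&(j+1)(17-j)/153,\\
J'=7,&\sigma^-:&j(j-1)/272,\\
J'=7,&\pi:&j(16-j)/136,\\
J'=7,&\sigma^+:&(16-j)(15-j)/272.
\end{array}
\label{CG}
\end{equation}
On the $J'=9$ line, absorption of a $\pi$ photon followed by emission of a $\sigma^-$ photon takes $j$ to $j+1$. The product of the two coefficients is $(17-j)\sqrt{(j+1)(16-j)}/(153\sqrt2)$. The interference term is thus
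\begin{equation}
\frac{\sqrt{U_\sigma U_\pi}}{153\sqrt2}\,e^{i\phi}\hat J_+(17-\hat\jmath)+{\rm H.c.}
\label{cross}
\end{equation}

To project onto $F=J+I$, represent this level by the symmetric states of $2F$ spins 1/2, of which $2J$ form $\hat{\mathbf J}$. Then $\hat\jmath$ and $\hat J_+$ are sums over single spins, while $\hat\jmath(\hat\jmath-1)$ and $\hat J_+\hat\jmath$ are sums over ordered pairs of distinct spins. In symmetric states all spins contribute equally, as do all pairs. The fractions belonging to $\hat{\mathbf J}$ are $c_1$ and $c_2$, so
\begin{equation}
\begin{aligned}
\hat\jmath&\to c_1\hat n,&\hat\jmath(\hat\jmath-1)&\to c_2\hat n(\hat n-1),\\
\hat J_+&\to c_1\hat F_+,&\hat J_+\hat\jmath&\to c_2\hat F_+\hat n.
\end{aligned}
\end{equation}
The first two numerators in Eq.~(\ref{CG}) equal $306-34j+j(j-1)$ and $17+15j-j(j-1)$, which gives Eq.~(\ref{Wdiag}). The third gives Eq.~(\ref{Vs}), and Eq.~(\ref{cross}) gives Eq.~(\ref{Woff}). The last two become $c_2n(2F-n)$ and $c_2(2F-n)(2F-n-1)$. These give the bright-state shift and the polarization error quoted in the text.

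This treatment neglects the excited hyperfine structure at 741~nm. The three relevant levels span 0.6~GHz~\cite{Lu2011}, about 1\% of the detuning. At 530~nm no such approximation is needed, since $F=21/2$ couples only to $F'=19/2$. Background vector and tensor polarizabilities slightly change the coefficients and add a static offset to $\delta$, which $B_z$ can cancel. The form of Eq.~(\ref{H}) and the tridiagonal structure of $\hat W$ follow from selection rules alone.

\section{Scattering rate and atomic data}
\label{scatter}

Restoring the linewidth gives the light shift an imaginary part. The resonant line alone therefore scatters at the rate $(\Gamma/D)\langle\hat V_L\rangle/\hbar$~\cite{Grimm2000}. The background has the Rayleigh cross section $(8\pi/3)(2\pi/\lambda)^4\alpha^2$. Multiplying it by the photon flux $I/\hbar\omega_L$ and eliminating $I$ with Eq.~(\ref{U}) gives the second term of Eq.~(\ref{gamma}). The interference between the two amplitudes is proportional to the product of $\alpha>0$ and the mean resonant polarizability. It is negative for blue detuning, so omitting it gives an upper bound. For red detuning it is positive, so the rate quoted for the bright-state scheme is a lower bound.

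The 741-nm line is closed and has $\Gamma/2\pi=1.78$~kHz~\cite{Lu2011}. We assume $\alpha=250a_0^3$ there, a value between that measured at 1064~nm, $184a_0^3$~\cite{Ravensbergen2018}, and that at 530~nm. This gives $\xi_R=3.0\times10^{-8}$. Doubling it would still leave $\gamma_R$ below the vacuum loss rate.

The 530-nm line has $\Gamma/2\pi=170(20)$~kHz~\cite{Lecomte2025}. The measured ratio of the scalar-plus-tensor background to the linewidth is $427(7)\,a_0^3\,\mu$s, and the vector part is ten times smaller~\cite{Journeaux2026}. These values imply $\alpha\approx460a_0^3$. We round this up to $500a_0^3$, so that $\xi_s=1.64\times10^{-7}$.

Reference~\cite{Lecomte2025} reports $G/2h\approx30$~kHz for $^{162}$Dy with 200~mW, a 100-$\mu$m waist, and $D/2\pi=2.5$~GHz. Equations~(\ref{Vs}) and (\ref{U}) with $b=1$ predict 45~kHz. We conservatively attribute the whole difference to the line strength and set $b=2/3$. Equation~(\ref{gs}) scales as $\alpha/\sqrt b$, so the two-state entries of Table~\ref{rates} should be regarded as uncertain by a few tens of percent.

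\end{document}
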